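\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\lra{\longrightarrow}
\def\map#1{\,{\buildrel #1 \over \lra}\,}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cT{\mathcal T}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{substuff}{Remark}[equation]
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{subex}[substuff]{Example}

\begin{document}
\title[Graded monoid sets]{Graded monoid sets and the\\ Fundamental Theorem of $K'$--theory}
\author{Claude}
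\date{Autonomous unpublished manuscript}
\maketitle

Haesemeyer and Weibel \cite{HW} attach to a pointed monoid $A$ a spectrum
$K'(A)$, built from the finitely generated $A$--sets in which
$ax=bx\ne\ast$ forces $a=b$. Their Fundamental Theorem \cite[4.6]{HW}
says that
\[
K'(A)\simeq K'(A\wedge\N)\quad\text{and}\quad
K'(A\wedge\Z_+)\simeq K'(A)\vee\Omega^{-1}K'(A)
\]
when $A$ is abelian, noetherian and partially cancellative. It has
recently been applied to toric monoid schemes and matroids \cite{HW2}.
Their proof verifies the axioms for the additivity, devissage and
localization theorems of Campbell and Zakharevich \cite{CZ}, treats groups
by a counting argument, and then inducts on the number of generators of $A$.
Coley and Weibel \cite{CW} later recast the localization step in terms of
quotient categories.

This note gives a short proof which needs no localization theorem, no
additivity theorem and no induction on $A$. It works for every left
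noetherian monoid, abelian or not (Theorem \ref{Fund}). We quote only
Quillen's Theorem~A and Segal's spectrum of a symmetric monoidal category,
together with the Barratt--Priddy--Quillen theorem.

Both formulas are read off from a single cofibration sequence
\[
K'_\gr(R)\map{1-\sigma}K'_\gr(R)\lra K'(R),
\]
where $R$ is a $\Z$--graded monoid, $K'_\gr(R)$ is made from graded
$R$--sets, and $\sigma$ shifts degrees. The sequence exists because the
cyclic objects can be graded, and because a grading on a connected object
is unique up to a shift. If $R=A\wedge\N$, the graded $K'$-groups are
Laurent polynomials in $\sigma$ over $K'_*(A)$. If $R=A\wedge\Z_+$, then
$K'_\gr(R)\simeq K'(A)$ and $\sigma\simeq1$.

Passing to graded objects and studying $1-\sigma$ is Quillen's strategy for
rings \cite[\S6]{Q}; he obtains the corresponding sequence by localization.
We obtain it by identifying $K'(R)$ with a homotopy orbit spectrum. Results
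of this kind are due to Thomason \cite{Th} for symmetric monoidal
categories, and to Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich
\cite{BGMMZ} for scissors congruence. Devissage is already combined with the
Barratt--Priddy--Quillen theorem in \cite[3.3]{HW}, for monoids of finite
length; see \cite{SSZ} for a related calculation for finite abelian monoids.

Gradings are introduced in Section \ref{sec:gr}, and Section \ref{sec:dev}
contains a direct proof of the form of devissage that we need. The
cofibration sequence is constructed in Section \ref{sec:shift}. In Section
\ref{sec:FT} we deduce the Fundamental Theorem and its twisted version.

\smallskip
\noindent{\it Notation:}
Monoids have an identity $1$ and an absorbing basepoint $\ast$. They act on
the left on pointed sets, with $\ast\cdot x=\ast=a\cdot\ast$. A monoid is
{\it left noetherian} if its left ideals are finitely generated, or
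equivalently satisfy the ascending chain condition. The monoids $\N$ and
$\Z_+$ consist of $\ast$ and the powers $t^n$, with $n\ge0$ and $n\in\Z$
respectively. The symbol $S^\infty$ stands for suspension spectrum, and
$\Omega^{-1}$ for the suspension of a spectrum.

\section{Graded monoid sets}\label{sec:gr}

Let $R$ be a left noetherian monoid. A {\it subobject} of an $R$--set $X$ is
a pointed subset $Y$ stable under $R$. By a {\it quotient} of $X$ we always
mean an $R$--set $X/Y$, obtained by collapsing a subobject to the basepoint.

\begin{defn}(\cite[1.1]{HW})
An $R$--set $X$ is {\it partially cancellative}, or {\it pc}, if
$ax=bx\ne\ast$ implies $a=b$, for $x\in X$ and $a,b\in R$. The category of
finitely generated pc $R$--sets is denoted by $\cM(R)$.
\end{defn}

This category is closed under finite wedges and quotients. It is also closed
under subobjects: a subobject $Y$ of $Rx_1\cup\dots\cup Rx_r$ is the union
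of the $I_jx_j$, where $I_j$ is the left ideal $\{a: ax_j\in Y\}$.

\begin{defn}
We say that $R$ is {\it graded} if each $a\ne\ast$ has a degree in $\Z$, and
$\deg(ab)=\deg a+\deg b$ whenever $ab\ne\ast$. A {\it grading} on an
$R$--set $X$ is then a function $\deg:X\setminus\{\ast\}\to\Z$ with
$\deg(ax)=\deg a+\deg x$ whenever $ax\ne\ast$. We write $X_n$ for the set
consisting of $\ast$ and the elements of degree $n$.

The category $\cM_\gr(R)$ consists of the objects of $\cM(R)$ equipped with
a grading, and the $R$--maps sending each $X_n$ into $Y_n$. Its automorphism
$\sigma$ adds $1$ to all degrees, so that $(\sigma X)_n=X_{n-1}$.
\end{defn}

Subobjects, quotients and wedges inherit gradings. Any monoid is graded by
$\deg=0$, so we may assume in Sections \ref{sec:gr}--\ref{sec:shift} that
$R$ is graded.

The relations $x\sim ax$, for $ax\ne\ast$, generate an equivalence relation
on $X\setminus\{\ast\}$. Its classes, with $\ast$ adjoined, are the
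{\it components} of $X$. An object of $\cM(R)$ has finitely many components
and is their wedge. We call it {\it connected} if it has exactly one.

\begin{lem}\label{gradings}
{\rm(a)} Every object of $\cM(R)$ has a finite filtration whose successive
quotients are cyclic, and every cyclic object admits a grading.

{\rm(b)} Two gradings on a connected object differ by a constant.
\end{lem}

\begin{proof}
Given generators $x_1,\dots,x_r$, filter by the subobjects
$Rx_1\cup\dots\cup Rx_i$. On a cyclic object $Rx$, set $\deg(ax)=\deg a$ for
$ax\ne\ast$; this is well defined because $Rx$ is pc. For (b), the
difference of two gradings takes the same value at $x$ and at $ax\ne\ast$.
\end{proof}

\begin{subex}
Not every object admits a grading. Let $R$ be the free abelian monoid on
$s$ and $t$, of degrees $0$ and $1$. Define $X=\{\ast,x,y,z,w\}$ by
$sx=ty=z$ and $tx=sy=w$, with $s$ and $t$ killing $z$ and $w$. Then $X$ is
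pc, but a grading would satisfy $\deg x=\deg y+1=\deg x+2$.
\end{subex}

\section{Devissage}\label{sec:dev}

Call a full subcategory $\cC$ of $\cM(R)$ or $\cM_\gr(R)$ {\it closed} if it
contains $\ast$ and is stable under isomorphisms, subobjects, quotients and
finite wedges. Its admissible sequences are those isomorphic to some
$Y\into X\onto X/Y$.

A {\it layer} of $X$ is a pair of subobjects $(U,V)$ with $U\subseteq V$.
Layers are ordered by setting $(U',V')\le(U,V)$ when
$U\subseteq U'\subseteq V'\subseteq V$. In Quillen's category $Q\cC$, a
morphism $X'\to X$ is a layer $(U,V)$ of $X$ together with an isomorphism
$X'\cong V/U$. Thus the category of objects over $X$ is equivalent to the
poset of layers of $X$.

Write $\Sp(\cS)$ for the connective spectrum which Segal \cite[\S2]{Se}
associates to a symmetric monoidal category $\cS$. The wedge makes $Q\cC$
symmetric monoidal, and $BQ\cC$ is connected, so it is the initial space of
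$\Sp(Q\cC)$. As usual we put $K(\cC)=\Omega\Sp(Q\cC)$, and
\[
K'(R)=K(\cM(R)),\qquad K'_\gr(R)=K(\cM_\gr(R)).
\]
Functors preserving admissible sequences and wedges induce maps of spectra.
Isomorphic functors induce homotopic maps, and a wedge of functors induces
the sum of the maps on homotopy groups.

The next theorem is a variant of the devissage theorems in \cite[\S5]{Q} and
\cite[\S6]{CZ}. The zigzag ending its proof is modelled on Quillen's; it
expresses the familiar fact that a finite distributive lattice which is not
Boolean has contractible proper part (cf.\ \cite{Bj}).

\begin{thm}[Devissage]\label{devissage}
Let $\cD\subseteq\cC$ be closed subcategories. If every object of $\cC$ has
a finite filtration with successive quotients in $\cD$, then
$K(\cD)\to K(\cC)$ is an equivalence.
\end{thm}

\begin{proof}
Fix $X$ in $\cC$, with such a filtration
$\ast=F_0\subseteq\dots\subseteq F_r=X$. Call a layer $(U,V)$ {\it small} if
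$V/U$ is in $\cD$. A layer below a small one is small. Theorem~A of
\cite{Q} says that a functor is a homotopy equivalence if its comma
categories over all objects are contractible, so we have to show that the
poset of small layers of $X$ is contractible.

Finitely many subsets of $X$ generate a finite lattice under $\cup$ and
$\cap$. By passage to a directed union, we may therefore fix a finite
lattice $L$ of subobjects containing the $F_i$, and consider only layers
with both terms in $L$. The poset of all of these is contractible, having the
largest element $(\ast,X)$. Delete the layers which are not small one at a
time, always choosing a maximal one. Deleting $(U,V)$ removes the cone on the
poset $P$ of all layers strictly below $(U,V)$. So it is enough to show that
$P$ is contractible when $(U,V)$ is not small.

Let $W_1,\dots,W_k$ be the minimal elements of
$\{W\in L: U\subsetneq W\subseteq V\}$, and let $S$ be their union. For
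$W=W_j$, each term of the chain $U\cup(W\cap F_i)$ is $U$ or $W$. Hence
$W\cap F_{i-1}\subseteq U$ and $W=U\cup(W\cap F_i)$ for some $i$. Then $W/U$
is a quotient of the subobject $(W\cap F_i)/(W\cap F_{i-1})$ of
$F_i/F_{i-1}$, and lies in $\cD$. Distinct $W_j$ intersect in $U$, so
$S/U=\bigvee W_j/U$ lies in $\cD$ as well. In particular $S\ne V$.

For $(U',V')$ in $P$ we have
\[
(U',V')\ \le\ (U'\cap S,\,V')\ \ge\ (U'\cap S,\,V'\cap S)\ \le\ (U,S).
\]
The second term is in $P$, because $U'\cap S=U$ means that $U'$ contains no
$W_j$, that is, $U'=U$. The last two are in $P$ because $S\ne V$. Each term
is an order-preserving function of $(U',V')$, so the identity of $P$ is
homotopic to a constant map.
\end{proof}

\section{$K'$-theory of a graded monoid}\label{sec:shift}

We need two standard facts about Segal's construction. For a category $\cQ$,
let $\cQ_n$ be the groupoid of strings $X_0\to\dots\to X_n$ in $\cQ$ and
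their isomorphisms. Then $B\cQ\to|B\cQ_\bullet|$ is a homotopy equivalence
\cite[1.6.5]{Wa}. (In degree $m$ of the other simplicial direction, the right
side is the nerve of the category of strings of $m$ isomorphisms, which is
equivalent to $\cQ$.) If $\cQ$ is symmetric monoidal, we may apply this to
each term of its $\Gamma$--category, and get a natural equivalence
\begin{equation}\label{strings}
\Sp(\cQ)\map{\simeq}|\Sp(\cQ_\bullet)|.
\end{equation}

A symmetric monoidal groupoid $\cS$ is {\it free} on a subgroupoid $\cF$ if
the product gives an equivalence
$\coprod_{k\ge0}\Sigma_k\ltimes\cF^k\to\cS$. In this case the
Barratt--Priddy--Quillen theorem, in the form \cite[3.6]{Se}, states that the
natural map is an equivalence:
\begin{equation}\label{BPQ}
S^\infty(B\cF_+)\map{\simeq}\Sp(\cS).
\end{equation}

\begin{thm}\label{shift}
Let $R$ be a graded left noetherian monoid, and let $u$ be the functor which
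forgets gradings. There is a cofibration sequence
\[
K'_\gr(R)\map{1-\sigma}K'_\gr(R)\map{u}K'(R).
\]
\end{thm}

\begin{proof}
The objects of $\cM(R)$ which admit a grading form a closed subcategory
$\cD$, and $K(\cD)\simeq K'(R)$ by Lemma \ref{gradings}(a) and Theorem
\ref{devissage}. Put $\cQ=Q\cD$ and $\cQ^\gr=Q\cM_\gr(R)$. The group $\Z$
acts on the symmetric monoidal category $\cQ^\gr$ through $\sigma$, and
$u\sigma=u$. The cofiber of $1-\sigma$ is the homotopy orbit spectrum, so we
must prove that $\Sp(\cQ^\gr)_{h\Z}\to\Sp(\cQ)$ is an equivalence. Homotopy
orbits commute with realization, so by \eqref{strings} it suffices to prove
this for each of the maps
\begin{equation}\label{level}
\Sp(\cQ^\gr_n)_{h\Z}\lra\Sp(\cQ_n).
\end{equation}

The groupoid $\cQ_n$ is equivalent to the groupoid of objects $X=X_n$ of
$\cD$ equipped with an increasing chain of $n$ layers. A layer of $X$ is the
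same as a layer of each of its components. An isomorphism $X\cong X'$ is a
bijection between their components, together with isomorphisms of
corresponding components. Hence $\cQ_n$ is free on the full subgroupoid $\cF$
of strings whose last term is connected. In the same way, $\cQ_n^\gr$ is
free on $\cF^\gr=u^{-1}\cF$. By \eqref{BPQ}, the map \eqref{level} is
obtained by applying $S^\infty(-)_+$ to
\[
(B\cF^\gr)_{h\Z}\lra B\cF.
\]

A grading on the last term of a string extends uniquely to the whole string,
and gradings are transported along isomorphisms. By Lemma \ref{gradings}(b),
$\Z$ acts simply transitively on the gradings of any object of $\cF$. So
$B\cF^\gr\to B\cF$ is a principal $\Z$--covering, and
$(B\cF^\gr)_{h\Z}\to B\cF$ is a homotopy equivalence.
\end{proof}

\section{The Fundamental Theorem}\label{sec:FT}

Let $A$ be a left noetherian monoid, and grade $A\wedge\N$ and
$A\wedge\Z_+$ by $\deg(at^n)=n$. Both are left noetherian: a left ideal of
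the first is $\bigvee I_nt^n$ for an ascending chain of left ideals $I_n$ of
$A$, and a left ideal of the second is $I\wedge\Z_+$ for a left ideal $I$
of $A$.

A graded $A\wedge\N$--set $X$ is a sequence of $A$--sets $X_n$ ($n\in\Z$)
and $A$--maps $t:X_n\to X_{n+1}$. A graded $A\wedge\Z_+$--set is such a
sequence in which every $t$ is bijective. In either case $X$ is pc exactly
when all the $X_n$ are, because $at^ix=bt^jx\ne\ast$ forces $i=j$.

Write $\cG$ for $\cM_\gr(A\wedge\N)$, and $f:\cM(A)\to\cG$ for the base
extension $Y\mapsto Y\wedge\N$, with $Y$ placed in degree $0$.

\begin{lem}\label{graded}
For every $i$, the functors $\sigma^mf$ induce an isomorphism
\[
K'_i(A)\otimes\Z[\sigma,\sigma^{-1}]\map{\cong}K_i(\cG).
\]
\end{lem}

\begin{proof}
Let $X$ be in $\cG$. We claim that each $X_n$ is finitely generated, that
$X_n=\ast$ for $n\ll0$, and that $t:X_n\to X_{n+1}$ is bijective for
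$n\gg0$. These properties hold for $X$ if they hold for a subobject $Y$ and
for $X/Y$. By Lemma \ref{gradings}(a) we may thus assume that $X$ is
generated by one element $x$, say of degree $0$. Since $X$ is pc,
$X_n\cong A/I_n$ for $n\ge0$, where $I_n=\{a:at^nx=\ast\}$, and $t$ is the
projection. The ascending chain of left ideals $I_n$ stabilizes, and the
claim follows.

For $N\ge0$, let $\cG_N$ consist of those $X$ for which $X_n=\ast$ when
$n<-N$ and $t:X_n\to X_{n+1}$ is bijective when $n\ge N$. Give it the
admissible sequences of $\cG$ whose terms lie in $\cG_N$. By the claim,
$Q\cG$ is the increasing union of the $Q\cG_N$. Hence $K_i(\cG)$ is the
direct limit of the $K_i(\cG_N)$.

Let $\cT_N$ be the closed subcategory of $\cG$ of objects concentrated in
degrees $|n|\le N$. Truncation identifies $\cG_N$ with $\cT_N$, admissible
sequences included: each is equivalent to the category of diagrams
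$X_{-N}\to\dots\to X_N$ in $\cM(A)$. The objects of $\cT_N$ killed by $t$
form a closed subcategory, equivalent to $\cM(A)^{2N+1}$. Devissage applies
to it, by means of the filtration by the subobjects $\bigvee_{n\ge k}X_n$.
The functor $X\mapsto(X_n)_{|n|\le N}$ is a retraction onto this
subcategory, so it induces an isomorphism
\[
K_i(\cG_N)\map{\cong}K'_i(A)^{2N+1}.
\]
Now $(\sigma^mfY)_n$ is $Y$ if $n\ge m$, and $\ast$ otherwise. So the
composite of the map $K'_i(A)^{2N+1}\to K_i(\cG_N)$ given by the
$\sigma^mf$, $|m|\le N$, with this isomorphism is
$(y_m)\mapsto(\sum_{m\le n}y_m)_n$. This is bijective, and the lemma follows
on letting $N$ tend to infinity.
\end{proof}

\begin{thm}\label{Fund}
For every left noetherian monoid $A$, base extension is an equivalence
$K'(A)\map{\simeq}K'(A\wedge\N)$, and
\[
K'(A\wedge\Z_+)\simeq K'(A)\vee\Omega^{-1}K'(A).
\]
\end{thm}

\begin{proof}
On $K'_i(A)\otimes\Z[\sigma,\sigma^{-1}]$, multiplication by $1-\sigma$ is
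injective, and $K'_i(A)\otimes1$ maps isomorphically onto its cokernel. By
Lemma \ref{graded} and the long exact sequence of Theorem \ref{shift}, the
base extension $uf:K'_i(A)\to K'_i(A\wedge\N)$ is an isomorphism for all $i$.

The functor $X\mapsto X_0$ is an equivalence from $\cM_\gr(A\wedge\Z_+)$ to
$\cM(A)$, with inverse $Y\mapsto Y\wedge\Z_+$. Multiplication by $t$ is a
natural isomorphism $\sigma X\cong X$, so $1-\sigma$ is null-homotopic. By
Theorem \ref{shift}, $K'(A\wedge\Z_+)$ is the cofiber of the zero map
$K'(A)\to K'(A)$.
\end{proof}

\begin{subex}
If $A=\{\ast,1\}$, then $K'(A)$ is the $K$-theory of finite pointed sets,
which is the sphere spectrum $\bbS$ (see \cite{De}, \cite{CLS}). Hence
$K'(\N)\simeq\bbS$.
\end{subex}

The same argument gives the twisted form of the theorem, which is proved for
pointed groups in \cite[4.7]{HW}. Given an automorphism $\phi$ of $A$, define
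$A\rtimes\N$ and $A\rtimes\Z_+$ by the rule $ta=\phi(a)t$. Let $\phi_*Y$
denote the $A$--set $Y$ with $a$ acting as $\phi^{-1}(a)$.

\begin{thm}\label{twisted}
If $A$ is left noetherian, then base extension $K'(A)\to K'(A\rtimes\N)$ is
an equivalence, and there is a cofibration sequence
\[
K'(A)\map{1-\phi_*}K'(A)\lra K'(A\rtimes\Z_+).
\]
\end{thm}

\begin{proof}
For a left ideal $\bigvee I_nt^n$ of $A\rtimes\N$ (resp., $A\rtimes\Z_+$),
the left ideals $\phi^{-n}(I_n)$ form an ascending (resp., constant) chain.
So both monoids are left noetherian. A graded set over either one is a
sequence of $A$--maps $\phi_*X_n\to X_{n+1}$, bijective in the second case.
Replacing $X_n$ by $\phi_*^{-n}X_n$ identifies the two graded categories with
the untwisted ones. This respects base extension, and turns the shift into
$\sigma\phi_*^{-1}$.

On $K'_i(A)\otimes\Z[\sigma,\sigma^{-1}]$, the map $1-\sigma\phi_*^{-1}$ is
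again injective, with $K'_i(A)\otimes1$ mapping isomorphically onto its
cokernel. The first assertion follows as before. Theorem \ref{shift} also
shows that $K'(A\rtimes\Z_+)$ is the cofiber of $1-\phi_*^{-1}$ on $K'(A)$,
and this map differs from $1-\phi_*$ by the self-equivalence $-\phi_*$.
\end{proof}

\end{document}
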